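\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{prob}[propo]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Irr}{\mathop{\rm Irr}\nolimits}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Gaps between the character degrees of finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Groups of Lie type; Alternating groups; Character degrees; Weil characters; Pad\'e approximation}
\subjclass[2020]{20C15, 20C30, 20C33, 11J25}

\begin{abstract}
We show that distinct character degrees of a finite simple group are far apart, outside a short list of families. There is an absolute constant $c>0$ such that two degrees $a>b$ of a large quasi-simple group of Lie type satisfy $a-b\geq a^c$, unless they are the degrees of Weil characters, or the group has rank at most $2$ and both lie within $1$ of the Steinberg degree. For symmetric and alternating groups we obtain $a-b\geq a^{c/\log\log a}$, with one exceptional pair.

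In particular, we answer Seitz's question on degrees differing by $1$ for all but finitely many simple groups, and we show that each $k\geq 3$ is a difference of two degrees in only finitely many simple groups.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the irreducible characters of finite simple groups form a sparse set of integers \cite{LiSh}. For a given group, much is known about the two ends of the list of degrees. The smallest degrees, and the gaps following them, were determined in \cite{LS,Lu,Ng,Ra,TZ}, and the largest degree was estimated in \cite{LMT}. In this paper we ask how close two \emph{arbitrary} degrees can be.

As recalled in \cite{PZ}, the question goes back to Seitz \cite{Se}. He considered classical groups with two irreducible characters whose degrees differ by $1$, and his examples are the Weil characters. Pellegrini and Zalesski met the question while classifying the characters that are constant at the $p$-singular elements, and they settled the case where one of the two characters is the Steinberg character $St_G$ \cite[Theorem 1.6]{PZ}. We are not aware of any earlier result on arbitrary pairs.

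Our main result shows that these two sources account for all pairs of close degrees, even when ``close'' is understood in a very weak sense. By a group of Lie type we mean $G=\G^F$, where $\G$ is a simple simply connected algebraic group and $F$ is a Frobenius map as in \cite[1.17]{Ca}. Every sufficiently large quasi-simple group of Lie type is a quotient of such a group.

\begin{theo}\label{th1}
There are absolute constants $c>0$ and $N_0$ with the following property. Let $G$ be a group of Lie type with $|G|>N_0$, and let $\chi,\psi\in\Irr G$ with $\chi(1)>\psi(1)$. Then
$$\chi(1)-\psi(1)\geq \chi(1)^c,$$
unless one of the following holds:
\begin{itemize}
\item[(1)] $\{\chi(1),\psi(1)\}$ is the pair of Weil degrees
$$\begin{array}{ll}
\left\{\frac{q^n-1}{q-1},\ \frac{q^n-q}{q-1}\right\} & \textrm{of } SL_n(q),\ n\geq 3,\ q>2,\\[4pt]
\left\{\frac{q^n-(-1)^n}{q+1},\ \frac{q^n+(-1)^nq}{q+1}\right\} & \textrm{of } SU_n(q),\ n\geq 3,\\[4pt]
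\left\{\frac{q^n+1}{2},\ \frac{q^n-1}{2}\right\} & \textrm{of } Sp_{2n}(q),\ n\geq 1,\ q \textrm{ odd};
\end{array}$$
\item[(2)] $\psi(1)=St_G(1)=\chi(1)-1$ and $G\in\{SL_2(q),SU_3(q),{}^2B_2(q^2),{}^2G_2(q^2)\}$;
\item[(3)] $\chi(1)=St_G(1)=\psi(1)+1$ and $G\in\{SL_2(q),SL_3(q),Sp_4(q),G_2(q)\}$;
\item[(4)] $G=SL_2(q)$, $\chi(1)=q+1$ and $\psi(1)=q-1$.
\end{itemize}
\end{theo}

All the listed pairs occur. The constant $c$ depends neither on the rank nor on the field. Apart from the value of $c$, the bound cannot be improved: $Sp_{2n}(q)$ has unipotent characters of degrees $(q^n+1)(q^n+q)/2(q+1)$ and $(q^n-1)(q^n-q)/2(q+1)$, whose difference is $q^n$, so $c\leq 1/2$.

For symmetric and alternating groups we prove the following.

\begin{theo}\label{th2}
There is an absolute constant $c>0$ with the following property. Let $G=\Sym_n$ or $\Alt_n$ with $n$ sufficiently large, and let $\chi,\psi\in\Irr G$ with $\chi(1)>\psi(1)$. Then
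$$\chi(1)-\psi(1)\geq \chi(1)^{c/\log\log\chi(1)},$$
unless $\chi(1)=(n-1)(n-2)/2$ and $\psi(1)=n(n-3)/2$.
\end{theo}

These theorems solve Seitz's problem, for every fixed difference, in all large simple groups.

\begin{corol}\label{cor}
Let $k\geq 1$. Let $G$ be a non-abelian finite simple group or a quasi-simple group of Lie type, whose order is sufficiently large in terms of $k$. Suppose that $\chi(1)-\psi(1)=k$ for some $\chi,\psi\in\Irr G$. Then one of the following holds:
\begin{itemize}
\item[(1)] $k=1$ and the degrees are as in items {\rm (1)} to {\rm (3)} of Theorem {\rm\ref{th1}};
\item[(2)] $k=1$, $G=\Alt_n$ and $\psi(1)=n(n-3)/2$;
\item[(3)] $k=2$, $G/Z(G)\cong PSL_2(q)$ and $\psi(1)=q-1$.
\end{itemize}
\end{corol}

We do not determine the finitely many groups left aside. There are sporadic coincidences among them, such as the degrees $50$ and $51$ of $Sp_4(4)$. Our method also leaves the following open.

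\begin{prob}
Can the bound of Theorem {\rm\ref{th2}} be replaced by $\chi(1)^c$? How close can a faithful and a non-faithful degree of the double cover of $\Alt_n$ be?
\end{prob}

Most pairs of degrees of similar size are kept apart by a large common divisor. This fails in an essential case: the Steinberg degree is coprime to every semisimple degree, and in large rank over a small field the two can have about the same size. Here we use a Diophantine argument. Write $(z;y)_n=\prod_{i=0}^{n-1}(1-zy^i)$.

\begin{theo}\label{th3}
Let $n$ be larger than a suitable absolute constant, and let $y,B,E,M$ be integers with
$$|y|\geq 2,\qquad B\neq 0,\qquad |B|,|E|\leq |y|^{n^2/200},\qquad M\geq\left(\tfrac12-\tfrac1{200}\right)n^2.$$
Then $B\cdot(y;y)_n\not\equiv E\pmod{y^M}$.
\end{theo}

The strategy of proof is that of Beukers' work \cite{Be} on the fractional parts of $(3/2)^k$, with Pad\'e approximants to $(z;y)_n$ in place of those to a binomial. For the use of such approximants with infinite $q$-products see \cite{LLM}. Our division of characters by level is in the spirit of \cite{GLT,Ra}.

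Theorem \ref{th3} is proved in Section \ref{sec2} and Theorem \ref{th2} in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} treat groups of Lie type of bounded and of large rank. The proofs of Theorem \ref{th1} and Corollary \ref{cor} are completed in Section \ref{sec6}. Unless stated otherwise, implied constants are absolute.

\section{A congruence for $q$-factorials}\label{sec2}

Fix an integer $y$ with $|y|\geq 2$. For $a\in\ZZ$ and $k\geq0$ put
$$\gb{a}{k}=\prod_{i=1}^k\frac{1-y^{a-k+i}}{1-y^i}.$$
If $a\geq k$, this is an integer congruent to $1$ modulo $y$. The products $\prod_{i\geq1}(1\pm2^{-i})$ converge to non-zero limits. Hence, up to absolutely bounded factors, $\gb ak$ has absolute value $|y|^{k(a-k)}$ for $a\geq k$, and $(y^{s+1};y)_r$ has absolute value $|y|^{rs+r(r+1)/2}$ for $s\geq 0$.

\begin{lemma}\label{pade}
Let $u\geq1$ and $W=(y^{8u+1};y)_{8u}$. There are integers $H,U,V,L$ such that
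$$HW=U+y^LV,\qquad V\equiv\pm1\pmod y,$$
$$L=124u^2+O(u),\qquad |H|\leq|y|^{112u^2+O(u)},\qquad |U|\leq|y|^{84u^2+O(u)}.$$
\end{lemma}

\begin{proof}
Set $m=4u$, $k=7u$, $r=s=8u$, $R=r+k$, and
$$F(z)=\sum_{j=0}^R(-1)^jy^{\binom j2}\gb Rj\gb{m+k-j}{k}z^j.$$
The factor $\gb{m+k-j}{k}$ is a polynomial of degree $k$ in $y^{-j}$. So, by the $q$-binomial theorem, $F(z)$ is a linear combination of the polynomials $(zy^{-a};y)_R$ with $0\leq a\leq k$. Each of these is divisible by $(z;y)_r$.

The terms of $F$ with $m<j\leq m+k$ vanish. For $j>m+k$ the $j$-th term equals
\begin{equation}\label{upper}
(-1)^{j+k}y^{\binom{j-k}2+km}\gb Rj\gb{j-m-1}{k}z^j.
\end{equation}
Thus $F\in\ZZ[z]$. As $(z;y)_r$ has constant term $1$, the quotient $F(z)/(z;y)_r$ also lies in $\ZZ[z]$. Let $H$ be its value at $z=y^{s+1}$, so that $HW=F(y^{s+1})$.

Let $U$ be the sum of the terms of $F(y^{s+1})$ with $j\leq m$. The power of $y$ occurring in \eqref{upper} at $z=y^{s+1}$ increases strictly with $j$. So the remaining terms add up to $y^LV$, where $V\equiv\pm1\pmod y$ and
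$$L=\tbinom{m+1}2+km+(s+1)(m+k+1)=124u^2+O(u).$$
For $j\leq m$ the $j$-th term has size $O(|y|^{e})$, where
$$e=\tbinom j2+j(R-j)+k(m-j)+(s+1)j.$$
This increases with $j$ and equals $84u^2+O(u)$ at $j=m$, which gives the bound for $U$. For $j>m+k$ the corresponding exponent is
$$\tbinom{j-k}2+km+j(R-j)+k(j-m-1-k)+(s+1)j.$$
This also increases with $j$, and equals $208u^2+O(u)$ at $j=R$. Since $|W|=|y|^{96u^2+O(u)}$, the bound for $H$ follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th3}}]
Suppose that the congruence holds. Let $u=\lfloor n/16\rfloor$ and write $B\cdot(y;y)_n=B_1PW$, where $P=(y;y)_{8u}$ and $W$ is as in Lemma \ref{pade}. For $n$ large we have
$$0<|B_1|\leq|y|^{1.3u^2},\qquad |E|\leq|y|^{1.3u^2},\qquad M\geq126u^2>L.$$
Multiplying the congruence by $H$ we get
\begin{equation}\label{cong}
B_1PU-HE+y^LB_1PV\equiv0\pmod{y^M}.
\end{equation}
So $y^L$ divides $B_1PU-HE$. As $|P|=|y|^{32u^2+O(u)}$, this integer has absolute value at most $|y|^{118u^2}<|y|^L$, and hence it is zero. Since $PV$ is coprime to $y$, it now follows from \eqref{cong} that $y^{M-L}$ divides $B_1$. But $M-L\geq2u^2-O(u)>1.3u^2$, a contradiction.
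\end{proof}

\section{Symmetric and alternating groups}\label{sec3}

Let $f^\lam$ be the degree of the character of $\Sym_n$ labelled by the partition $\lam$. Transposing if necessary, we always assume that $\lam_1\geq\lam_1'$. We call $\ell=n-\lam_1$ the \emph{level} of $\lam$, and we put $\bar\lam=(\lam_2,\lam_3,\ldots)$. The hook formula \cite[2.3.21]{JK} gives
\begin{equation}\label{fl}
f^\lam=\frac{f^{\bar\lam}}{\ell!}\prod_{x\in S_\lam}(n-x),\qquad S_\lam=\{\bar\lam_i+\ell-i:1\leq i\leq\ell\}.
\end{equation}
The set $S_\lam$ consists of $\ell$ non-negative integers with sum $\ell(\ell+1)/2$.

\begin{lemma}\label{sn}
Let $\lam$ be a partition of $n$ of level $\ell$.
\begin{itemize}
\item[(1)] $f^\lam\leq n^\ell$, and $\binom n\ell$ divides $Rf^\lam$ for some positive integer $R\leq n^{\sqrt\ell}$.
\item[(2)] All primes in $(n-\ell/2,n]$, with at most one exception, divide $f^\lam$.
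\end{itemize}
\end{lemma}

\begin{proof}
(1) The first claim is clear from \eqref{fl}. The number of $i$ with $\bar\lam_i\geq i$ is at most $\sqrt\ell$, so $S_\lam$ misses at most $\sqrt\ell$ of the integers $x\in[0,\ell-1]$. Let $R$ be the product of the corresponding numbers $n-x$.

(2) The hook lengths satisfy
$$h_{12}\leq\min(n-\lam_1',\,n-\ell+\lam_1'),\qquad h_{21}\leq\min(\ell,\,2n-2\ell).$$
Taking averages, we see that both are at most $n-\ell/2$. So only $h_{11}$ can exceed $n-\ell/2$, and the claim follows as $n-\ell/2>n/2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th2}}]
Put $a=\chi(1)$, $b=\psi(1)$ and $\Delta=a-b$. We may assume that $b\geq a/2$. We have $a\in\{f^\lam,f^\lam/2\}$ and $b\in\{f^\mu,f^\mu/2\}$ for some partitions $\lam,\mu$, where the halves occur only for self-conjugate partitions. So $\gcd(f^\lam,f^\mu)$ divides $2\Delta$. Let $1\leq i\leq j$ be the levels of $\lam$ and $\mu$, in some order. By Lemma \ref{sn}(1), $f^\lam,f^\mu\leq4n^i$. Observe that it suffices to show
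\begin{equation}\label{enough}
\log\Delta\geq i/3\quad\textrm{ and }\quad i\geq n^{1/3}.
\end{equation}
Indeed, in that case $\log n\leq4\log\log a$, while $\log a\leq2i\log n$.

Suppose that $i\geq n/(\log n)^2$. By the prime number theorem with its classical error term, the product of the primes in $(n-i/2,n]$ is $e^{(1/2+o(1))i}$. So \eqref{enough} follows from Lemma \ref{sn}(2).

Now let $i<n/(\log n)^2$. Then $f^\lam,f^\mu\leq e^{o(n)}$, so $j\leq n/2$ by Lemma \ref{sn}(2). By Lemma \ref{sn}(1),
\begin{equation}\label{ij}
j\log(n/j)-\sqrt j\log n\leq i\log n+2.
\end{equation}
As observed by Erd\H os and Szekeres \cite{ES}, the identity $\binom nj\binom ji=\binom ni\binom{n-i}{j-i}$ shows that the greatest common divisor of $\binom ni$ and $\binom nj$ is at least $\binom ni/\binom ji\geq(n/j)^i$. Using Lemma \ref{sn}(1) again, we obtain
\begin{equation}\label{es}
\log(2\Delta)\geq i\log(n/j)-2\sqrt j\log n.
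\end{equation}
If $j>\sqrt n$, then \eqref{ij} gives $j\leq2i\log n$. Hence $\sqrt j\log n=o(i)$, and \eqref{enough} follows from \eqref{es}.

If $j\leq\sqrt n$, then \eqref{ij} gives $j\leq16i$, and so $\log(2\Delta)\geq(i/2-8\sqrt i)\log n$. Therefore $\Delta\geq a^{1/4}$ once $i$ exceeds an absolute constant.

It remains to consider bounded $i$ and $j$. Here $a=f^\lam$ and $b=f^\mu$ are, by \eqref{fl}, the values at $n$ of two polynomials from a finite set. If their difference is not constant, then $\Delta\geq c'n$ for an absolute $c'>0$, which suffices since $a\leq n^{O(1)}$. If it is constant, then $i=j$ and $S_\lam\cap S_\mu=\emptyset$. Adding up the $2i$ elements of $S_\lam\cup S_\mu$ we get $i(2i-1)\leq i(i+1)$, so $i\leq2$. Thus the two partitions are $(n-2,1^2)$ and $(n-2,2)$, which is the exception in the statement.
\end{proof}

\section{Groups of Lie type of bounded rank}\label{sec4}

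Let $G=\G^F$ be a group of Lie type of characteristic $p$, and let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Embed $\G$ regularly in a group $\tilde\G$ with connected centre. By Clifford theory and Lusztig's Jordan decomposition \cite[\S\S1.7, 2.6]{GM}, the degree of any $\chi\in\Irr G$ has the form
\begin{equation}\label{jordan}
\chi(1)=f(q),\qquad f=\frac1k\cdot\frac{\Omega}{\Omega_C}\cdot D_\rho.
\end{equation}
Here $k$ divides $|Z(G)|$, and $C$ is the connected centralizer of a semisimple element of the dual group of $\tilde\G$, taken modulo the centre of that group. Further, $D_\rho$ is the degree polynomial of a unipotent character $\rho$ of $C^F$, and $x^N\Omega$, $x^{N_C}\Omega_C$ are the order polynomials of $G$ and $C^F$, where $N,N_C$ are the numbers of positive roots.

For $G$ of a given type, $f$ lies in a finite set of real polynomials dividing $x^N\Omega$. We have $\deg f=N-N_C+\deg D_\rho$, and $f(0)\neq0$ if, and only if, $\rho$ is trivial.

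We need the following consequence of the determination of the smallest degrees in \cite{TZ}.

\begin{lemma}\label{tz}
Let $G$ be a classical group of rank $r\geq2$ and of sufficiently large order, and let $\chi\in\Irr G$ with $1<\chi(1)\leq q^{6r/5}$. Then $G$ is $SL_n(q)$, $SU_n(q)$, or $Sp_{2n}(q)$ with $q$ odd, and $\chi$ is a Weil character.
\end{lemma}

\begin{lemma}\label{poly}
Let $f,g$ be real polynomials of degree $A\geq1$ and leading coefficient $\gamma$, whose non-zero roots are roots of unity. Suppose that $f-g$ is a non-zero constant and that $g(0)\neq0$. Then one of the following holds:
\begin{itemize}
\item[(1)] $\{f,g\}=\{\gamma(x^A+1),\gamma(x^A-1)\}$;
\item[(2)] $A=am$ for positive integers $a,m$, and for some $\eta=\pm1$
$$f=\gamma x^a\,\frac{x^{am}-\eta^m}{x^a-\eta},\qquad g=\gamma\,\frac{x^{a(m+1)}-\eta^{m+1}}{x^a-\eta}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=f-g$, and let $a$ be the multiplicity of $0$ as a root of $f$. There are signs $\eta_1,\eta_2$ with $x^Af(1/x)=\eta_1x^{-a}f(x)$ and $x^Ag(1/x)=\eta_2g(x)$. Hence
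$$\eta_1x^{-a}f-\eta_2g=\kappa x^A.$$
If $a=0$, this forces $\eta_1=-\eta_2$ and gives (1). If $a>0$, substituting $g=f-\kappa$ we get
$$f=-\eta_2\kappa\,x^a(x^A-\eta_2)/(x^a-\eta),\qquad\eta=\eta_1\eta_2.$$
As $f$ is a polynomial, $A=am$ and $\eta_2=\eta^m$ for some integer $m$. This gives (2).
\end{proof}

\begin{propo}\label{bounded}
Theorem {\rm\ref{th1}} holds for groups of any fixed type, with constants depending on the type.
\end{propo}

\begin{proof}
For $SL_2(q)$, ${}^2B_2(q^2)$ and ${}^2G_2(q^2)$ this can be read from the character tables, so we exclude these groups. Let $f,g$ be the polynomials \eqref{jordan} of the two characters. If $f-g$ is not constant, then $|f(q)-g(q)|\geq c'q$ for $q$ large, with $c'>0$ depending only on the type, and we are done.

So let $f-g$ be a non-zero constant. We may assume that $g(0)\neq0$. Then $g=\Omega/(k\Omega_C)$ for a proper subgroup $C$, the common degree of $f$ and $g$ is $A=N-N_C$, and Lemma \ref{poly} applies. In type ${}^2A$ we apply it after replacing $x$ by $-x$ in $f$, $g$ and $\Omega$.

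Suppose first that item (2) of that lemma holds with $m=1$. Then one of the degrees is $q^a/k$, a power of $p$. By \cite[Theorem 1.1]{MZ}, for $q$ large a non-trivial irreducible character of $p$-power degree is the Steinberg character. Since $k$ is bounded, $k=1$, and the other degree is $St_G(1)\pm1$. By \cite[Theorem 1.6]{PZ} we are in item (2) or (3) of Theorem \ref{th1}.

Let $d_1>d_2$ be the two largest multiplicative orders of roots of $\Omega$. In the remaining cases one of the following holds:
\begin{itemize}
\item[(I)] $2A\leq d_1$;
\item[(II)] $A\leq d_2$, and item (2) of Lemma \ref{poly} holds with $\eta=1$ and $m\geq2$.
\end{itemize}
Indeed, in item (1) there is a root of order $2A$. In item (2) with $\eta=-1$ and $m\geq2$, there is a root of order $2am'\geq2A$, where $m'$ is the odd one of $m,m+1$. If $\eta=1$ and $m\geq2$, there are roots of orders $A$ and $A+a$.

The order formulae and the lists of semisimple centralizers \cite{Ca,Ca81,De} give the following table. Its last row is a lower bound for $N-N_C$ over all proper $C$.
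$$\begin{array}{c|cccc}
& A_{n-1},{}^2A_{n-1} & B_n,C_n & D_n & {}^2D_n\\\hline
d_1 & n & 2n & 2n-2 & 2n\\
d_2 & n-1 & 2n-2 & 2n-4 & 2n-2\\
A\geq & n-1 & n & 2n-2 & 2n-2
\end{array}$$
$$\begin{array}{c|cccccccc}
& G_2 & {}^3D_4 & F_4 & {}^2F_4 & E_6 & {}^2E_6 & E_7 & E_8\\\hline
d_1 & 6&12&12&24&12&18&18&30\\
d_2 & 3&6&8&12&9&12&14&24\\
A\geq & 3&8&8&18&16&16&27&56
\end{array}$$
Only the following cases survive.

(a) Type $A_{n-1}$ or ${}^2A_{n-1}$ with $A=n-1$, or type $B_n$ or $C_n$ with $A=n$. By Lemma \ref{tz}, we are in item (1) of Theorem \ref{th1}.

(b) Type $G_2$ with $A=3$. Then $C$ has type $A_2$ and $g=x^3\pm1$. In Lemma \ref{poly}(2) the polynomial $g$ has $m+1\geq3$ terms, so Lemma \ref{poly}(1) holds. Hence both $SL_3(q)$ and $SU_3(q)$ are centralizers of semisimple elements. This requires both $q\equiv1$ and $q\equiv-1\pmod3$.

(c) Type ${}^2D_n$ with (II) and $A=2n-2$. Then $C$ has type $D_{n-1}$ and a one-dimensional centre, so the coefficient of $x$ in $g$ is non-zero. Hence $a=1$, and $g$ has a root of order $2n-1$. However, $\Omega$ has no such root.

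(d) Type $B_n$ or $C_n$ with (II) and $A\leq2n-2$, or type $F_4$ with (II) and $A=8$. As $f(0)=0$, the polynomial $f$ comes from a pair $(C',\rho)$ with $\rho$ non-trivial. By \cite[13.8, 13.9]{Ca}, the degree polynomial of a non-trivial unipotent character has degree at least $2n-1$ in types $B_n$ and $C_n$, at least $2n-3$ in types $D_n$ and ${}^2D_n$, and at least $11$ in type $F_4$. For $F_4$ this gives $\deg f\geq9$. For $B_n$ and $C_n$, a proper $C'$ either satisfies $N-N_{C'}\geq2n-2$, or has type $D_n$ and $N-N_{C'}=n$. In all cases $\deg f\geq2n-1$. This contradicts $\deg f=A$.
\end{proof}

\section{Classical groups of large rank}\label{sec5}

In this section $G$ is $SL_n(q)$, $SU_n(q)$, $Sp_{2n}(q)$, $Spin_{2n+1}(q)$ or $Spin^\ep_{2n}(q)$, with $q$ arbitrary. We refer to the first two as type $A$, to the next two as type $BC$, and to the last as type $D$. In type $A$ put $\theta=1$, with $y=q$ for $SL_n(q)$ and $y=-q$ for $SU_n(q)$. Otherwise put $\theta=2$ and $y=q$. From now on we set
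$$\Omega(y)=\prod_{h=1}^n(y^{\theta h}-1)\ \textrm{ in types }A,BC,\qquad\Omega(y)=\frac1{y^n+\ep}\prod_{h=1}^n(y^{2h}-1)\ \textrm{ in type }D.$$

It is convenient to treat partitions and symbols together. Let $\vartheta\in\{1,2\}$. A \emph{slot} is a pair $(b,\tau)$ with $b\in\ZZ_{\geq0}$ and $\tau^\vartheta=1$, and $b$ is its \emph{height}. An \emph{abacus with $\vartheta$ runners} is a finite set $Z$ of slots, called \emph{beads}; the other slots are \emph{holes}. Let $z_1\geq\cdots\geq z_u$ be the heights of the beads, and put
$$\nu_i=z_i-\lfloor(u-i)/\vartheta\rfloor\geq0,\qquad\mathrm{rk}\,Z=\sum_i\nu_i,\qquad\alpha(Z)=\sum_i(i-1)\nu_i.$$
A \emph{hook} consists of a bead $(z,\sigma)$ and a hole $(b,\tau)$ with $b<z$. Its \emph{length} is $z-b$ and its \emph{sign} is $\sigma\tau$. Moving the bead to the hole lowers the rank by $z-b$, so no length exceeds the rank. The $i$-th bead lies in at most $\vartheta\nu_i+1$ hooks. If some slot of height $0$ is a hole, we call $Z$ \emph{reduced}; in this case
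\begin{equation}\label{red}
z_1\leq\mathrm{rk}\,Z,\qquad\textrm{and so}\qquad u\leq\vartheta(\mathrm{rk}\,Z-\nu_1+1).
\end{equation}

We combine \eqref{jordan} with the structure of semisimple centralizers \cite{Ca81} and with the hook formulae for partitions and symbols (see \cite{Ol} and \cite[\S\S4.3, 4.4]{GM}). The outcome is as follows. To each $\chi\in\Irr G$ there correspond reduced abaci $Z_i$, its \emph{components}, with $\theta_i\leq\theta$ runners and ranks $m_i\geq1$. They come with positive integers $d_i$ such that $\sum d_im_i=n$, and with parameters $y_i=\pm y^{d_i}$, where $y_i=y^{d_i}$ if $\theta_i=\theta$. We have
\begin{equation}\label{hook}
\kappa\,\chi(1)=\pm y^\alpha\,\frac{\Omega(y)}{D(y)},\qquad D(y)=\prod_i\ \prod_{\textrm{hooks of }Z_i}\bigl(y_i^{\,\mathrm{length}}-\mathrm{sign}\bigr),
\end{equation}
where $\alpha=\sum d_i\alpha(Z_i)$ and $D$ divides $\Omega$ in $\ZZ[y]$. Moreover $\kappa=2^ek$, where $k\leq q^2$ is as in \eqref{jordan} and $e\geq0$ is at most the number of beads on the components with two runners. So $\kappa\leq q^{O(n)}$. In type $D$, every component with two runners has an even number of beads.

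Let $0<\delta\leq1/3000$, and assume throughout that $n$ is large in terms of $\delta$. A component is \emph{principal} if $\theta_i=\theta$, $d_i=1$ and $m_i>n/2$. If $\chi$ has such a component, we put $\ell=n-\nu_1$, with $\nu_1$ computed for that component. We say that $\chi$ is
\begin{itemize}
\item \emph{$\delta$-small} if it has a principal component and $\ell<4\delta n$;
\item \emph{$\delta$-large} if $\alpha\geq\theta(\frac12-6\delta)n^2$;
\item \emph{$\delta$-generic} otherwise.
\end{itemize}
A hook of $Z_i$ is \emph{long} if $d_i$ times its length exceeds $(1-\delta)n$. All long hooks lie in the same component.

\begin{lemma}\label{tri}
If a principal component of $\chi$ has two long hooks, then $\chi$ is $\delta$-small or $\delta$-large.
\end{lemma}

\begin{proof}
Let $Z$ be this component, let $u$ be its number of beads and put $w=u/\theta$. Take a long hook, with bead at height $z$ and hole at height $b$. Moving the bead to the hole gives an abacus $Z'$ of rank less than $\delta n$. Every bead of $Z'$ has height less than $w+\delta n$. The top bead has height at least $w-1$, so every hole of $Z'$ has height greater than $w-\delta n-1$. The same bounds hold in $Z$, except for the chosen bead and hole.

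Suppose that $z-w$ and $w-b$ are both at least $3\delta n$. Then both are at most $(1-3\delta)n$, and every other hook of $Z$ has length at most $(1-2\delta)n+1$. This is contrary to the hypothesis.

If $w-b<3\delta n$, then $\nu_1\geq z-w>(1-4\delta)n$, so $\chi$ is $\delta$-small.

Finally, let $z-w<3\delta n$, so that $w-b>(1-4\delta)n$. Up to a constant depending only on $u$, the number $\alpha(Z)$ is the sum of $\min(z_i,z_j)$ over all pairs of beads. Every slot of height $h$ with $b<h<w-\delta n-1$ is a bead of both $Z$ and $Z'$, and it contributes $h-b$ to $\alpha(Z)-\alpha(Z')$. No bead contributes a negative amount. Hence $\alpha\geq\alpha(Z)\geq\theta((1-5\delta)n-3)^2/2$, and $\chi$ is $\delta$-large.
\end{proof}

\begin{propo}\label{generic}
There is an absolute constant $c_1>0$ such that $\gcd(\chi(1),\psi(1))\geq q^{c_1\delta^2n^2}$ for all $\delta$-generic $\chi,\psi\in\Irr G$, not necessarily distinct.
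\end{propo}

\begin{proof}
By Lemma \ref{tri}, each of the two characters satisfies one of the following:
\begin{itemize}
\item[(i)] it has at most one long hook;
\item[(ii)] its long hooks lie in a component with $d_i\geq2$;
\item[(iii)] $\theta=2$, and its long hooks lie in a component with one runner and $y_i=\pm y$.
\end{itemize}
Let $\Phi_e$ denote the $e$-th cyclotomic polynomial, and let $(1-\delta)n<h<n$. In type $A$, the polynomial $\Phi_h$ divides $\Omega/D$ unless some long hook contributes the factor $y^h-1$ to $D$. In the other types, $\Phi_{2h}$ divides $\Omega/D$ unless a long hook contributes $\pm(y^h+1)$; and for $h$ odd, $\Phi_h$ divides $\Omega/D$ unless a long hook contributes $\pm(y^h-1)$.

Discard those $h$ that come from a long hook in case (i), and those divisible by $d_i$ in case (ii). To some of the remaining $h$ we attach an integer $e$, as follows.
\begin{itemize}
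\item In type $A$, take all of them, with $e=h$.
\item If (iii) occurs with both signs, take $h$ even and $e=2h$.
\item If (iii) occurs, but only with $y_i=-y$, take $h$ odd and $e=h$.
\item In the remaining cases, take $h$ odd and $e=2h$.
\end{itemize}
We obtain a set $\mathcal E$ of at least $\delta n/6-O(1)$ integers $e\in(n/2,2n]$ such that $\Phi_e$ divides the polynomial $\Omega/D$ for both characters. Hence $\prod_{e\in\mathcal E}\Phi_e(y)$ divides $\kappa\kappa'\gcd(\chi(1),\psi(1))$, where $\kappa'$ is the constant in \eqref{hook} for $\psi$.

Now $|\Phi_e(y)|\geq q^{\varphi(e)-O(1)}$, where $\varphi$ is Euler's function. Also $\sum_{n/2<e\leq2n}1/\varphi(e)=O(1)$. By the Cauchy--Schwarz inequality, $\sum_{e\in\mathcal E}\varphi(e)$ is at least a constant multiple of $|\mathcal E|^2$. Since $\kappa\kappa'\leq q^{O(n)}$, the result follows.
\end{proof}

The next result is where Theorem \ref{th3} is used.

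\begin{propo}\label{large}
Let $\chi$ be $\delta$-large, and let $\psi\in\Irr G$ with $\psi(1)\neq\chi(1)$. Then $|\chi(1)-\psi(1)|>q^{\delta n^2}$.
\end{propo}

\begin{proof}
Suppose that $\Delta=|\chi(1)-\psi(1)|\leq q^{\delta n^2}$. Write \eqref{hook} for $\psi$ as
$$\kappa'\psi(1)=\pm y^\beta\,\Omega(y)/D'(y).$$
Then $q^{\min(\alpha,\beta)}$ divides the non-zero integer $\kappa\kappa'\Delta$, whence $\beta\leq\delta n^2+O(n)$. Furthermore, $\psi(1)\geq q^\alpha/\kappa-\Delta\geq q^{\alpha-O(n)}$ and $|\Omega(y)|\leq q^{\theta n^2/2+O(n)}$. Therefore
$$|D'(y)|\leq q^{\beta+\theta n^2/2-\alpha+O(n)}\leq q^{13\delta n^2+O(n)}.$$
As $y^\alpha$ divides $\kappa\chi(1)$, we have
$$\kappa y^\beta\,\Omega(y)\equiv\pm\kappa\kappa'D'(y)\Delta\pmod{y^\alpha}.$$
In type $D$ multiply both sides by $y^n+\ep$. With $Y=y^\theta$, we arrive at a congruence $B\cdot(Y;Y)_n\equiv E\pmod{Y^M}$ in which
$$B\neq0,\qquad|B|,|E|\leq q^{14\delta n^2+O(n)},\qquad M=\lfloor\alpha/\theta\rfloor\geq(\tfrac12-6\delta)n^2-1.$$
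Since $14\delta<1/200$, this contradicts Theorem \ref{th3}.
\end{proof}

We turn to the small characters. Put $\omega(u)=\sum_{i=0}^{u-1}\lfloor i/\theta\rfloor$. The heights of an abacus with $\theta$ runners and $u$ beads add up to $\omega(u)$ plus its rank.

\begin{lemma}\label{shape}
Let $\chi$ be $\delta$-small. There is a set $S$ of $t$ slots on $\theta$ runners, of heights at most $3\ell$, such that
$$\chi(1)=\gamma\prod_{(j,\sigma)\in S}(y^n-\sigma y^j),$$
where $\gamma$ is a rational number with numerator and denominator at most $q^{O((t+1)^2)}$ in absolute value. Moreover:
\begin{itemize}
\item[(1)] in type $A$, $t=\ell$ and $\mathrm{rk}\,S\leq\ell$;
\item[(2)] in type $BC$, $t\in\{2\ell,2\ell+1\}$ and $\mathrm{rk}\,S\leq\ell$;
\item[(3)] in type $D$, $t=2\ell$, $(0,-\ep)\notin S$ and $\mathrm{rk}(S\cup\{(0,-\ep)\})\leq\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(z_i,\sigma_i)$, $1\leq i\leq u$, be the beads of the principal component. Then $\sum_{i\geq2}\nu_i\leq\ell$. By \eqref{red}, $u\leq\theta(\ell+1)$ and $z_i\leq2\ell<z_1\leq n$ for $i\geq2$. The hooks through the top bead contribute to $D$ the factor
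$$\prod_{h=1}^{z_1}(y^{\theta h}-1)\Big/\prod_{i\geq2}(y^{z_1-z_i}-\sigma_1\sigma_i).$$
Dividing $\prod_{h=1}^n(y^{\theta h}-1)$ by this factor, we get $\prod_{(j,\sigma)\in\tilde S}(y^{n-j}-\sigma)$, where $\tilde S$ consists of all slots of height less than $n-z_1$ and of the slots $(n-z_1+z_i,\sigma_1\sigma_i)$ for $i\geq2$. The abacus $\tilde S$ has rank $\sum_{i\geq2}\nu_i\leq\ell$ and heights at most $3\ell$. Its number of beads is
$$\theta(n-z_1)+u-1=\theta\ell+(u-1)-\theta\lfloor(u-1)/\theta\rfloor.$$

In types $A$ and $BC$ take $S=\tilde S$. In type $D$ the number $u$ is even, and the polynomial $y^n+\ep$ divides the above product, since $D$ divides $\Omega$. Considering a root of order $2n$ if $\ep=1$, and of order $n$ if $\ep=-1$, we see that $(0,-\ep)\in\tilde S$. We let $S$ be $\tilde S$ with this slot removed.

The other components satisfy $\sum d_im_i\leq\ell$. So there are $O(\ell+1)$ further hooks in all, each contributing a factor of size at most $q^{O(\ell+1)}$. Also $\alpha=O((\ell+1)^2)$, $\kappa\leq q^{O(\ell+1)}$, and the heights in $S$ add up to $O((\ell+1)^2)$. The claim on $\gamma$ now follows from \eqref{hook}.
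\end{proof}

In particular, a $\delta$-small character satisfies
\begin{equation}\label{size}
\log_q\chi(1)=tn+O((t+1)^2),\qquad t\leq8\delta n+1.
\end{equation}

\begin{propo}\label{small}
There are absolute constants $\delta_1,c_2>0$ with the following property. Let $n$ be large, and let $\chi,\psi$ be $\delta_1$-small with $\chi(1)>\psi(1)\geq\chi(1)/2$. Then either $\chi(1)-\psi(1)\geq\chi(1)^{c_2}$, or $\chi$ and $\psi$ are Weil characters.
\end{propo}

\begin{proof}
Let $S,t,\gamma$ and $S',t',\gamma'$ be the data of Lemma \ref{shape} for $\chi$ and $\psi$, and put $\Delta=\chi(1)-\psi(1)$. Both characters are non-trivial, so $t,t'\geq1$ by \eqref{size} and Lemma \ref{tz}. If $\delta_1$ is small enough, \eqref{size} also gives $0.99t\leq t'\leq1.01t$.

The heights in $S$ add up to at most $t^2/2\theta+O(t)$, and similarly for $S'$. The heights in $S\cup S'$ add up to at least $\omega(|S\cup S'|)$. Hence $|S\cup S'|^2\leq t^2+t'^2+O(t)$. So there is an absolute constant $t_0$ such that $|S\cap S'|\geq t/2$ whenever $t\geq t_0$. The product of the numbers $y^n-\sigma y^j$ over $S\cap S'$ divides $\Delta$ times the denominators of $\gamma$ and $\gamma'$. For $t\geq t_0$ and $\delta_1$ small enough we conclude that
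$$\Delta\geq q^{tn/2-O(t^2)}\geq\chi(1)^{1/3}.$$

Now let $t<t_0$. Then $t'=t$ by \eqref{size}. If $t=1$, both characters are Weil characters by Lemma \ref{tz}, so let $t\geq2$. Put
$$P(X)=\gamma\prod_{(j,\sigma)\in S}(X-\sigma y^j),\qquad P'(X)=\gamma'\prod_{(j,\sigma)\in S'}(X-\sigma y^j).$$
The coefficients of $P-P'$ are rational numbers with numerators and denominators at most $q^{O(1)}$. So, if $P-P'$ is not constant, then $\Delta=(P-P')(y^n)\geq q^{n-O(1)}$, which suffices by \eqref{size}.

Suppose that $P-P'$ is constant. It is non-zero, so $S\cap S'=\emptyset$. As $t\geq2$, the roots of $P$ and those of $P'$ have the same sum. Adding up the heights in $S\cup S'$, together with the slot $(0,-\ep)$ in type $D$, we obtain from Lemma \ref{shape}
$$\begin{array}{ll}
t(2t-1)=\omega(2t)\leq2(\omega(t)+t)=t(t+1)&\textrm{in type }A,\\[2pt]
t(t-1)=\omega(2t)\leq2(\omega(t)+\lfloor t/2\rfloor)\leq t^2/2&\textrm{in type }BC,\\[2pt]
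t^2=\omega(2t+1)\leq2(\omega(t+1)+t/2)=t^2/2+t&\textrm{in type }D.
\end{array}$$
In each case $t=2$ and equality holds throughout. This determines the two sets of roots up to signs. They are $\{1,y^3\}$ and $\{y,y^2\}$ in type $A$. They are $\{\sigma,\tau y\}$ and $\{-\sigma,-\tau y\}$ in type $BC$. They are $\{\sigma,\tau y^2\}$ and $\{y,-y\}$ in type $D$. Here $\sigma,\tau=\pm1$. Since $|y|\geq2$, the two sums are different in each case, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec6}

\begin{proof}[Proof of Theorem {\rm\ref{th1}}]
By Proposition \ref{bounded}, we may assume that $G$ is as in Section \ref{sec5}, with $n$ larger than any given absolute constant. We may also assume that $\psi(1)\geq\chi(1)/2$.

Let $\delta_1$ be as in Proposition \ref{small}. By \eqref{hook} and Proposition \ref{generic}, there is an absolute constant $c_3>0$ such that every $\delta_1$-large or $\delta_1$-generic character has degree at least $q^{c_3n^2}$. So, if $\chi(1)<q^{c_3n^2}$, both characters are $\delta_1$-small, and Proposition \ref{small} gives the result.

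Now let $\chi(1)\geq q^{c_3n^2}$. By \eqref{size} we can choose an absolute constant $\delta_2>0$ such that every $\delta_2$-small character has degree less than $q^{c_3n^2}/2$. Then neither $\chi$ nor $\psi$ is $\delta_2$-small. If one of them is $\delta_2$-large, then $\chi(1)-\psi(1)>q^{\delta_2n^2}$ by Proposition \ref{large}. Otherwise both are $\delta_2$-generic, and $\chi(1)-\psi(1)\geq q^{c_1\delta_2^2n^2}$ by Proposition \ref{generic}. As $\chi(1)\leq|G|^{1/2}\leq q^{2n^2}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
By the classification of the finite simple groups, we may assume that $G$ is an alternating group or a central quotient of a group $\G^F$ as in Theorem \ref{th1}. The sporadic groups, the Tits group and the exceptional covering groups are finite in number. The least non-trivial character degree of $G$ tends to infinity with $|G|$, by \cite{LS,Ra}. So, for $|G|$ large, the lower bounds of Theorems \ref{th1} and \ref{th2} exceed $k$, and the two degrees form one of the exceptional pairs listed there.
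\end{proof}

\end{document}
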